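\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\title{Solving Unmixed Sparse Polynomial Systems in Deterministic\\
Polynomial Time and Applications to B\'ezout's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

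\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding one complex zero of $n$ sparse polynomials in $n$
variables. Exponents are written in binary, so both the degrees and the number of
zeros can be exponential in the input length. The solutions of Smale's 17th problem
bound the average cost on random inputs, and they are polynomial only in the size
of the dense representation. We ask:
\emph{can a zero of every system be approximated in time polynomial in the size of
its sparse representation?}

Our main result answers this for unmixed systems, in which all equations have the
same Newton polytope. We give a deterministic algorithm that finds a point of
backward error $\eps$ in time polynomial in the input length and $\log(1/\eps)$,
with no assumption on the coefficients. The result extends to mixed systems in
which each Newton polytope is a Minkowski summand of the next. The algorithm
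follows a Jacobian vector field in complex time and steers toward a singularity,
using a potential that grows by Cauchy's estimate and the curvature of the
half-plane. As a consequence, we can approximately solve every square homogeneous
system, with arbitrary supports and degrees, in deterministic polynomial time.
We do not resolve the case of arbitrary mixed Newton polytopes.
\end{abstract}

\section{Introduction}

Finding a zero of a square polynomial system is a core task in numerical analysis
and computational algebra. The systems that arise in applications usually have few
terms. We consider $n$ Laurent polynomials in $n$ variables,
\begin{equation}\label{eq:system}
f_i(x)=\sum_{a\in A_i}c_{ia}\,x^a,\qquad A_i\subset\Z^n,\qquad i=1,\dots,n,
\end{equation}
with Gaussian rational coefficients, scaled so that $\sum_a|c_{ia}|\le1$. The input
lists the terms, and all numbers, including the exponents, are written in binary.

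The geometry of \eqref{eq:system} is governed by the Newton polytopes
$P_i=\mathrm{conv}(A_i)$. For generic coefficients, the number of zeros in the torus
$(\C\setminus\{0\})^n$ is their normalized mixed volume~\cite{Kus76,Ber75}. The
system is \emph{unmixed} if all the $P_i$ coincide. The mixed volume is typically
exponential in the input length, so a polynomial-time algorithm has to find one
zero without listing the others.

For dense systems, this is the subject of Smale's 17th problem~\cite{Sma98}, which
asks for an algorithm that is polynomial on average. Beltr\'an and Pardo gave a
randomized solution~\cite{BP09} and Lairez gave a deterministic one~\cite{Lai17}.
Their input size is the number of monomials of degree at most $\deg f_i$, summed over
$i$, whether or not those monomials occur. Sparse versions of the problem, with cost
measured by the number of terms, were raised by Rojas and Ye~\cite{RY05} and by
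Malajovich~\cite{Mal19}; see also~\cite{PPR19}. We know of no published
polynomial-time algorithm for general unmixed systems.

We are interested in the worst case. A particular system may have no zero in the
torus, as $1+x_1+x_2$ and $2+x_1+x_2$ show, so we measure success by backward error.
We write points as $x=e^z$, coordinatewise, and put $\ip{a,z}=\sum_ja_jz_j$. The
\emph{residual} of $f_i$ at $z\in\C^n$ is
\begin{equation}\label{eq:res}
\res_i(z)=\frac{|f_i(e^z)|}{\max_{p\in P_i}|e^{\ip{p,z}}|}.
\end{equation}
The maximum is attained at a vertex of $P_i$. Changing the coefficient of that vertex
by a number of modulus $\res_i(z)$ makes $e^z$ an exact zero of $f_i$.

\begin{tcolorbox}
\textbf{Question} (Sparse root finding in the worst case).
Given a system \eqref{eq:system} of positive mixed volume and $\eps\in(0,1)$, can we
find $z$ with $\res_i(z)\le\eps$ for all $i$, deterministically and in time
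polynomial in the input length and $\log(1/\eps)$?
\end{tcolorbox}

\subsection{Our Results}

Our main result is a positive answer for unmixed systems. All running times count
bit operations.

\begin{theorem}[Unmixed systems]\label{thm:unmixed}
Suppose that $f_1,\dots,f_n$ have the same $n$-dimensional Newton polytope. A
deterministic algorithm computes a Gaussian rational vector $z$ with
$\res_i(z)\le\eps$ for all $i$, in time polynomial in the input length and
$\log(1/\eps)$.
\end{theorem}

The system may be singular, may have infinitely many zeros, or may have zeros only
at toric infinity. No condition number appears in the bound, and the degrees enter
only through their logarithms.

The same algorithm handles a family of mixed systems. From now on we allow $P_i$ to
be any lattice polytope containing $A_i$, and we define the residual \eqref{eq:res}
with this polytope. It is part of the input, presented as a Minkowski sum of convex
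hulls of explicitly listed lattice points.

\begin{definition}[Chain]
For an integer $\kappa\ge1$, the polytopes $P_1,\dots,P_n$ form a
\emph{$\kappa$-chain} if for all $i<k$ there is a polytope $Q_{ik}$ with
$\kappa P_k=P_i+Q_{ik}$.
\end{definition}

\begin{theorem}[Chains of polytopes]\label{thm:main}
Suppose that $P_1,\dots,P_n$ form a $\kappa$-chain and have positive mixed volume.
Given $\kappa$, a deterministic algorithm computes a Gaussian rational vector $z$
with $\res_i(z)\le\eps$ for all $i$, in time polynomial in the input length,
$\kappa$ and $\log(1/\eps)$.
\end{theorem}

The polytopes $Q_{ik}$ need not be given. Equal polytopes form a $1$-chain, so
Theorem~\ref{thm:main} contains Theorem~\ref{thm:unmixed}. Dilates of a single
polytope, sorted by size, also form a $1$-chain, even when the dilation factors
differ exponentially.

\paragraph{Scope.}
Theorem~\ref{thm:main} does not answer the Question for arbitrary mixed polytopes.
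Also, its guarantee is a backward error. Closeness to a zero of the input system
itself needs a nondegeneracy assumption, as in Corollary~\ref{cor:forward}.

\subsubsection{B\'ezout's Theorem and Other Applications}

B\'ezout's theorem says that $n$ homogeneous polynomials in $n+1$ variables always
have a common nonzero solution. Taking the $P_i$ to be simplices makes this
algorithmic, with no condition on the supports.

\begin{corollary}[Sparse B\'ezout]\label{cor:bezout}
Let $f_1,\dots,f_n$ be homogeneous polynomials of positive degrees in $n+1$
variables, given and scaled as in \eqref{eq:system}. A deterministic algorithm
computes a Gaussian rational vector $x$ with $\|x\|_\infty=1$ and $|f_i(x)|\le\eps$
for all $i$, in time polynomial in the input length and $\log(1/\eps)$.
\end{corollary}

Section~\ref{sec:apps} extends this to multihomogeneous systems whose degree vectors
form a chain. It also shows that, when all zeros of a homogeneous system are simple,
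one can approximate a true zero at a cost that is polylogarithmic in a condition
number.

\subsection{Technical Overview}

\paragraph{From zeros to escape.}
Consider an unmixed system, and multiply every equation by a new variable
$e^{\zeta_0}$. We now have $n$ functions $F_1,\dots,F_n$ of $n+1$ variables, and
their common level sets are typically complex curves. Suppose that we travel along
one of these curves until some monomial is larger than $1/\eps$. The values of the
$F_i$ have not changed, so all residuals are now $O(\eps)$. It is therefore enough to
\emph{escape} from the region in which all monomials are small.

\paragraph{A polynomial vector field.}
The maximal minors of the Jacobian of $(F_1,\dots,F_n)$ form a vector field tangent
to the level sets. In logarithmic coordinates, its entries are polynomials of degree
$n$ \emph{in the monomials}, however large the exponents are. Until we escape, the
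field and its iterated derivatives are thus at most singly exponential. So we have
escaped as soon as the trajectory varies on a small enough time scale.

\paragraph{Steering toward a singularity.}
A path-following method usually tries to keep its steps long. We try to make them
short. Let $1/\gamma$ be the time scale indicated by the first $K$ derivatives of the
trajectory. A Taylor step of length about $1/\gamma$ preserves the $F_i$ up to an
exponentially small error. Since time is complex, we can take this step in any
direction on a circle. If the derivative that determines $\gamma$ has order $r\ge2$,
Cauchy's estimate makes the derivative of order $r-1$ large somewhere on the circle,
and $\gamma$ increases there.

\paragraph{Challenge: invisible monomials.}
At $|x|=1/2$, the last term of $1+x+x^{2^L}$ is doubly exponentially small, yet it
dominates once $|x|$ passes $1$. We cannot discard such a term. Nor can we afford
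steps that change its logarithm by only a constant, since we might need $2^L$ of
them. We therefore measure the logarithm of each monomial in the hyperbolic metric
of a half-plane, so that one step may change it by a fixed fraction of its distance
to the boundary. This also handles the remaining case $r=1$: the negative curvature
of the half-plane forces $\gamma$ to increase in some direction. Altogether $\gamma$
grows by a factor $1+\Omega(1/K)$ at every step, and it has only a singly exponential
range.

\paragraph{Different polytopes.}
In a mixed system, a large monomial of one equation says nothing about the others.
We add the equations one at a time and keep the old ones at level zero. The chain
condition lets us normalize the old equations so that their monomials cannot become
large unless those of the new equation do.

\subsection{Related Work}

\paragraph{Smale's 17th problem.}
The complexity theory of homotopy continuation begins with Shub and
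Smale~\cite{SS93}. Besides~\cite{BP09,Lai17}, the closest results are those of
B\"urgisser and Cucker~\cite{BC11}. They prove a smoothed bound for a randomized
algorithm, and a bound for individual inputs that is polynomial in the dense size
and in the largest condition number of a zero. Rigid continuation paths give faster
average-case algorithms~\cite{Lai20} and apply to several structured
models~\cite{BCL23,JLR26}. These bounds are polynomial in the degrees and depend on
a random input or a condition number. They deliver approximate zeros in Smale's
sense, which is a stronger conclusion than a small backward error.

\paragraph{Sparse systems.}
Polyhedral homotopies~\cite{HS95} and their symbolic counterparts~\cite{JMSW09}
compute all zeros, so their cost is at least the mixed volume.
Malajovich~\cite{Mal19,Mal23} analyzes continuation on toric varieties in
logarithmic coordinates, building on the condition estimates of~\cite{MR04}. His
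bounds involve condition numbers and geometric invariants of the supports. Bounds
polylogarithmic in the degree are known for special families, including real
trinomials~\cite{RY05} and random binomial systems~\cite{PPR19}. Aldi, Gharibian and
Rudolph~\cite{AGR24} study the multihomogeneous B\'ezout theorem as a total search
problem. Corollary~\ref{cor:multi} solves this problem for degree vectors that form
a chain, but not for the general degree patterns that they consider.

\paragraph{Techniques.}
The Jacobian vector field appears in Branin's method~\cite{Bra72} and in Smale's
global Newton method~\cite{Sma76}. Our potential is a variant of Smale's
$\gamma$~\cite{Sma86}. Moving to a point where a normalized derivative is large is
the idea of the rescaling lemmas of Zalcman~\cite{Zal75} and Brody~\cite{Bro78}, and
our case $r=1$ is a discrete form of the curvature computation in Ahlfors's Schwarz
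lemma~\cite{Ahl38}. Adaptive Taylor methods for polynomial differential equations are
analyzed in~\cite{PG16}. Solving one equation at a time is standard in numerical
algebraic geometry~\cite{HSW11}.

\section{Algorithm and Analysis}

The algorithm has $n$ phases, and phase $k$ adds the equation $f_k$. Each phase makes
one call to an escape procedure for exponential sums, which we analyze first. Two
routine lemmas, on rounding and on shortening the current point, are proved in
Appendix~\ref{app:details}.

\subsection{The Jacobian Vector Field}

Let $I=I_1\sqcup\dots\sqcup I_k$ be a finite index set with nonempty blocks. For
$j\in I$, let $\ell_j(\zeta)=\ip{\alpha_j,\zeta}+\beta_j$ be an affine function of
$\zeta=(\zeta_0,\dots,\zeta_k)\in\C^{k+1}$, where $\alpha_j\in\Q^{k+1}$. Put
\[
m_j=e^{\ell_j},\qquad F_i=\sum_{j\in I_i}c_jm_j,\qquad \mu_i=\max_{j\in I_i}|m_j|.
\]
The $\beta_j$ and $c_j$ are Gaussian rationals, and $c_j=0$ is allowed. Let $S\ge1$
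be an integer upper bound for all $\|\alpha_j\|_2$ and all $\sum_{j\in I_i}|c_j|$,
and let $\Lambda=S^{2k+1}$. For a holomorphic function $\Phi$, define
\[
\cL\Phi=\det(\nabla\Phi,\nabla F_1,\dots,\nabla F_k).
\]
This is differentiation along the holomorphic vector field
$V=(\cL\zeta_0,\dots,\cL\zeta_k)$. Since $\cL F_i=0$, each $F_i$ is constant on the
trajectories of $V$.

\begin{proposition}[Growth of derivatives]\label{prop:growth}
Let $\Phi$ be one of the $\ell_j$ or one of the coordinates, and let $r\ge1$. Then
$\cL^r\Phi$ is a polynomial in the $m_j$ that is homogeneous of degree $r$ in each
block, and the moduli of its coefficients sum to at most $(kr\Lambda)^r$. In
particular,
\[
|\cL^r\Phi|\le(kr\Lambda\,\mu_1\cdots\mu_k)^r.
\]
\end{proposition}

\begin{proof}
Since $\nabla F_i=\sum_{j\in I_i}c_jm_j\alpha_j$, multilinearity gives
\[
\cL\Phi=\sum_{j_1\in I_1,\dots,j_k\in I_k}
\det(\nabla\Phi,\alpha_{j_1},\dots,\alpha_{j_k})\prod_{i=1}^kc_{j_i}m_{j_i}.
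\]
By Hadamard's inequality the coefficient sum is at most $S^{k+1}S^k=\Lambda$. On
polynomials in the $m_j$, the operator $\cL$ acts as
$\sum_j(\cL\ell_j)\,m_j\,\partial/\partial m_j$. It raises the degree in each block
by one, and it multiplies the coefficient sum of a polynomial of total degree $d$ by
at most $d\Lambda$. By induction, the coefficient sum of $\cL^r\Phi$ is at most
$\Lambda^rk^{r-1}(r-1)!$.
\end{proof}

\subsection{Escaping Along a Level Set}

The following theorem is the main component of the proof.

\begin{theorem}[Escape]\label{thm:escape}
Suppose that $\re\beta_j\le0$ for all $j$. We are given an integer $H\ge2$ and
rationals $g,\eta\in(0,1)$ such that $|\cL\ell_{j_0}(0)|\ge g$ for some index $j_0$
with $\beta_{j_0}=0$. Let $L$ be $H$ plus the bit length of all the data. In
deterministic time $\poly(L)$ we can compute a Gaussian rational point $\zeta$ with
\[
\max_{j\in I}\re\ell_j(\zeta)\ge H
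\qquad\text{and}\qquad
|F_i(\zeta)-F_i(0)|\le\eta\,\mu_i(\zeta)\quad(1\le i\le k).
\]
\end{theorem}

\paragraph{Parameters.}
We use a Taylor order $K$ and a number of directions $M$. Set
\[
\theta=\frac1{2000},\qquad \gamma_0=\frac gH,\qquad
\Gamma=\theta^{-1}kK\Lambda\,3^{2kH},\qquad
T=\lceil5K\ln(\Gamma/\gamma_0)\rceil,
\]
and choose the integers $K\ge\theta^{-2}$ and $M>2K$ so that
\begin{equation}\label{eq:params}
2TS\,3^{2H}2^{-K}\le\frac{\eta\gamma_0}{\Gamma},
\qquad\qquad
4\Gamma^K2^{-M}\le\theta^4\gamma_0^K.
\end{equation}
Since $\ln(\Gamma/\gamma_0)=O(L^2)+\ln K$, we can take $K=O(L^2)$ and $M=O(L^4)$.
Then $T=O(L^4)$.

\paragraph{The potential.}
Let $h_j(\zeta)=2H-\re\ell_j(\zeta)$. Where all $h_j$ are positive, define
\[
\gamma(\zeta)=\max_{j\in I}\ \max_{1\le r\le K}
\left(\frac{|\cL^r\ell_j(\zeta)|}{\theta\,h_j(\zeta)}\right)^{1/r}.
\]
If all $h_j\ge0$, then all $\mu_i\le3^{2H}$. Proposition~\ref{prop:growth} therefore
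gives
\begin{align}
|\cL^r\Phi|&\le\Gamma^K\quad(1\le r\le K)&&\text{where all }h_j\ge0,\label{eq:sup}\\
\gamma&\le\Gamma\min\{1,\mu_1,\dots,\mu_k\}&&\text{where all }h_j\ge1.\label{eq:cap}
\end{align}

\begin{lemma}[One step]\label{lem:step}
Suppose that $h_j(\zeta)\ge2$ for all $j$ and that $\gamma:=\gamma(\zeta)\ge\gamma_0$.
Let
\[
Z(t)=\zeta+\sum_{r=1}^K\frac{t^r}{r!}\,(\cL^r\zeta_0,\dots,\cL^r\zeta_k)(\zeta)
\]
be the Taylor polynomial of the trajectory through $\zeta$. Let
$s\in[2/\gamma,3/\gamma]$, let $\omega$ be a primitive $M$-th root of unity, and put
$y_b=Z(s\omega^b)$ for $0\le b<M$. Then:
\begin{enumerate}
\item[(a)] For all $b$, $j$ and $i$, we have
$|\ell_j(y_b)-\ell_j(\zeta)|\le h_j(\zeta)/100$ and
$|F_i(y_b)-F_i(\zeta)|\le S\,3^{2H}2^{-K}$.
\item[(b)] For some $b$, we have $\gamma(y_b)\ge\big(1+\frac1{2K}\big)\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell_j$ is affine,
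\[
u_j(t):=\frac{\ell_j(Z(t))-\ell_j(\zeta)}{h_j(\zeta)}
=\sum_{r=1}^K\frac{\cL^r\ell_j(\zeta)}{h_j(\zeta)}\,\frac{t^r}{r!}.
\]
The definition of $\gamma$ gives $|u_j(t)|\le\theta(e^{\gamma|t|}-1)$. This is at
most $1/100$ for $|t|\le s$, and at most $1/4$ for $|t|\le2s$. Also
$h_j(Z(t))=h_j(\zeta)(1-\re u_j(t))$, so every $h_j(Z(t))$ is positive on the disc
$|t|\le2s$.

The entire function $F_i(Z(t))-F_i(\zeta)$ is thus bounded by $2S\,3^{2H}$ on that
disc. It vanishes to order at least $K+1$ at $t=0$, because $Z$ agrees up to order
$K$ with a trajectory, on which $F_i$ is constant. By the Schwarz lemma it is at most
$S\,3^{2H}2^{-K}$ in modulus on $|t|=s$. This proves (a).

For (b), we use a discrete form of Cauchy's formula. Let $\psi(t)=\sum_c\psi_ct^c$
be entire and bounded by $2\Gamma^K$ on $|t|\le2s$. Then
$|\psi_c|s^c\le2\Gamma^K2^{-c}$. For $\nu\in\{0,1\}$, it follows from
\eqref{eq:params} that
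\begin{equation}\label{eq:dft}
\Big|\frac1M\sum_b\omega^{-b\nu}\psi(s\omega^b)-\psi_\nu s^\nu\Big|
=\Big|\sum_{c\ge1}\psi_{\nu+cM}\,s^{\nu+cM}\Big|
\le4\Gamma^K2^{-M}\le\theta^4\gamma_0^K.
\end{equation}
Fix $j$ and $r$ attaining the maximum in $\gamma(\zeta)$. Write $h=h_j(\zeta)$ and
$u=u_j$, so that $|\cL^r\ell_j(\zeta)|=\theta h\gamma^r$. As $\gamma_0\le1\le h$, the
error in \eqref{eq:dft} is at most $\theta^3\cdot\theta h\gamma^{r'}$ for every
$0\le r'\le K$.

\emph{Case 1: $r\ge2$.}
Take $\psi(t)=(\cL^{r-1}\ell_j)(Z(t))$, which is bounded as required by
\eqref{eq:sup}. Since $Z'(0)=V(\zeta)$, we have $\psi_1=\cL^r\ell_j(\zeta)$. By
\eqref{eq:dft} with $\nu=1$, some $b$ satisfies
\[
|\cL^{r-1}\ell_j(y_b)|\ge s\,\theta h\gamma^r-\theta^4h\gamma^{r-1}
\ge(2-\theta^3)\,\theta h\gamma^{r-1}.
\]
Since $h_j(y_b)\le1.01h$, we get $\gamma(y_b)^{r-1}\ge1.9\,\gamma^{r-1}$. Hence
$\gamma(y_b)\ge1.9^{1/K}\gamma\ge(1+\frac1{2K})\gamma$.

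\emph{Case 2: $r=1$.}
Take $\psi(t)=(\cL\ell_j)(Z(t))\,e^{u(t)}$. It is bounded as required, by
\eqref{eq:sup} and $e^{1/4}<2$, and $|\psi_0|=\theta h\gamma$. Let
$\lambda=\max_b\gamma(y_b)/\gamma$ and $\xi_b=\re u(s\omega^b)$. By the definition of
$\gamma(y_b)$,
\[
|\psi(s\omega^b)|\le\lambda\,\theta h\gamma\,(1-\xi_b)e^{\xi_b}
\le\lambda\,\theta h\gamma\,(1-\xi_b^2/3),
\]
where the last step uses $|\xi_b|\le1/100$. The polynomial $u$ has degree at most
$K<M/2$ and no constant term. So $u^2$ averages to zero over the points $s\omega^b$,
and Parseval's identity gives
\[
\frac1M\sum_b\xi_b^2=\frac1{2M}\sum_b|u(s\omega^b)|^2
\ge\frac{|u'(0)|^2s^2}2=\frac{(\theta\gamma s)^2}2\ge2\theta^2.
\]
Now \eqref{eq:dft} with $\nu=0$ yields $1-\theta^3\le\lambda(1-2\theta^2/3)$.
Therefore $\lambda\ge1+\theta^2/2\ge1+\frac1{2K}$.
\end{proof}

The step can be carried out in finite precision (Appendix~\ref{app:round}).

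\begin{lemma}[Rounded step]\label{lem:round}
There is an integer $N=\poly(L)$ with the following property. Given a Gaussian
rational point $\zeta$ as in Lemma~\ref{lem:step}, we can compute a point $\zeta'$
whose real and imaginary parts are multiples of $2^{-N}$, such that
$\|\zeta'-\zeta\|\le2^{\poly(L)}$ and, for all $j$ and $i$,
\[
h_j(\zeta')\ge1,\qquad |F_i(\zeta')-F_i(\zeta)|\le2S\,3^{2H}2^{-K},\qquad
\gamma(\zeta')\ge\Big(1+\frac1{4K}\Big)\gamma(\zeta).
\]
The time is polynomial in $L$ and the bit length of $\zeta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Start at $\zeta=0$, where $\gamma(0)\ge g/(2\theta H)\ge\gamma_0$. While
$\re\ell_j(\zeta)<H$ for all $j$, replace $\zeta$ by the point $\zeta'$ of
Lemma~\ref{lem:round}. The lemma applies each time, because $h_j(\zeta)>H\ge2$ and
$\gamma$ never decreases.

After $t$ steps we have $\gamma\ge\gamma_0e^{t/(5K)}$, while $\gamma\le\Gamma$ by
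\eqref{eq:cap}. So the loop stops after at most $T$ steps. At the final point,
\eqref{eq:params} and \eqref{eq:cap} give
\[
|F_i(\zeta)-F_i(0)|\le2TS\,3^{2H}2^{-K}\le\eta\gamma_0/\Gamma\le\eta\,\mu_i(\zeta).
\]
All iterates lie on a grid of mesh $2^{-N}$ and have norm at most $T2^{\poly(L)}$.
They therefore have bit length $\poly(L)$, and the total time is $\poly(L)$.
\end{proof}

\subsection{Adding One Equation}

We return to the setting of Theorem~\ref{thm:main}. Let $B$ be the least integer for
which $\eps_0:=2^{-B}$ is at most $\eps/(20n)$.

\begin{lemma}[Adding an equation]\label{lem:add}
Given $k\le n$ and a Gaussian rational point $z^\circ$, we can compute a Gaussian
rational point $z$ with
\[
\res_k(z)\le10\eps_0\qquad\text{and}\qquad
\res_i(z)\le\res_i(z^\circ)+10\eps_0\quad(i<k).
\]
The time is polynomial in the input length, $\kappa$, $B$ and the bit length of
$z^\circ$.
\end{lemma}

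\begin{proof}
\emph{Normalizing at the leading vertices.}
Order the points $p\in\R^n$ by $\ip{p,\re z^\circ}$, breaking ties
lexicographically. This order is compatible with addition and positive scaling, so
the largest point of a Minkowski sum is the sum of the largest points of the
summands. Let $p_i$ be the largest point of $P_i$. It is a vertex, and we can compute
it from the presentation of $P_i$. Put
\[
\bar f_i(z)=\sum_{a\in A_i}c_{ia}e^{\ip{a-p_i,z}},\qquad
\phi_i(z)=\max_{p\in P_i}\re\ip{p-p_i,z}\ \ge0.
\]
Then $\res_i=|\bar f_i|e^{-\phi_i}$ and $\phi_i(z^\circ)=0$.

For $i<k$, let $q$ be the largest point of $Q_{ik}$. Then $\kappa p_k=p_i+q$ and
$P_i+q\subseteq\kappa P_k$. Hence $P_i-p_i\subseteq\kappa(P_k-p_k)$, and
\begin{equation}\label{eq:dominate}
\phi_i(z)\le\kappa\,\phi_k(z)\qquad\text{for all }z\in\C^n.
\end{equation}

\emph{Choosing coordinates.}
Positive mixed volume implies $\dim(P_1+\dots+P_i)\ge i$ for every
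$i$~\cite[Section~5.1]{Sch14}. By the chain condition this dimension equals
$\dim P_i$. So we can greedily choose lattice points $a_i,a_i'\in P_i$ for $i\le k$
such that the vectors $v_i=a_i-a_i'$ are linearly independent. Compute rational
vectors $w_1,\dots,w_k$ with $\ip{v_i,w_j}=1$ if $i=j$ and $0$ otherwise. For
$\zeta\in\C^{k+1}$, write
\[
z=z(\zeta)=z^\circ+\zeta_1w_1+\dots+\zeta_kw_k.
\]
Let $1/\delta$ be one plus the largest value of $|\re\ip{a-p_i,z^\circ}|$ over
$i\le k$ and $a\in\{a_i,a_i'\}$. Define
\[
E_i(z)=e^{\delta\ip{a_i-p_i,\,z-z^\circ}}-e^{\delta\ip{a_i'-p_i,\,z-z^\circ}}.
\]
Each of these two exponentials has modulus at most
$e^{\delta\phi_i(z)+1}\le e^{\phi_i(z)+1}$. Moreover $E_i(z^\circ)=0$ and
$\nabla E_i(z^\circ)=\delta v_i$.

\emph{The exponential sums.}
For a rational $\tau\in[0,\eps_0]$ to be chosen below, let
\begin{align*}
F_i(\zeta)&=e^{\zeta_0}\big(\bar f_i(z)-\bar f_i(z^\circ)+\tau E_i(z)\big)
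\qquad(i<k),\\
F_k(\zeta)&=e^{\zeta_0/\kappa}\big(\bar f_k(z)+\tau E_k(z)\big).
\end{align*}
Expand each $F_i$ term by term, including $\bar f_i(z^\circ)$, without collecting
terms. Add to $F_k$ the term $0\cdot e^{\zeta_0/\kappa}$, with index $j_0$. These are
exponential sums with Gaussian rational data, and all $\re\beta_j\le0$. We have
$F_i(0)=0$ for $i<k$, and $|F_k(0)|\le1$. Put
\[
\sigma_i=\re\zeta_0+\phi_i(z)\quad(i<k),\qquad\qquad
\sigma_k=\re\zeta_0/\kappa+\phi_k(z).
\]
Inspecting the terms shows that $\mu_i\le e^{\sigma_i+1}$ for all $i\le k$. By
\eqref{eq:dominate}, $\sigma_i\le\kappa\sigma_k$ for $i<k$.

\emph{The initial speed.}
Let $J$ be the $k\times k$ matrix of derivatives $\partial\bar f_i/\partial\zeta_j$
at $\zeta=0$, for $1\le i,j\le k$. Then
\[
\cL\ell_{j_0}(0)=\kappa^{-1}\det(J+\tau\delta\,\mathrm{Id}).
\]
Try the $k+1$ values $\tau\in\{0,\eps_0/k,\dots,\eps_0\}$. Each eigenvalue of $J$ is
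at distance less than $\delta\eps_0/(2k)$ from at most one of the numbers
$-\tau\delta$. So for some $\tau$ the determinant has modulus at least
$\Delta:=(\delta\eps_0/2k)^k$. Evaluating all $k+1$ determinants to within
$\Delta/4$, we find a $\tau$ for which the modulus is at least $\Delta/2$.

\emph{Escaping.}
Apply Theorem~\ref{thm:escape} with $g=\Delta/(2\kappa)$, $H=\kappa B+1$ and
$\eta=\eps_0$. Its parameter $L$ is polynomial in the quantities listed in the
lemma. Let $\zeta$ be the output, and let $z=z(\zeta)$. Some $\mu_i$ is at least
$e^H$, so some $\sigma_i$ is at least $\kappa B$. Whether $i<k$ or $i=k$, this gives
$\sigma_k\ge B$. Therefore
\[
\res_k(z)\le|F_k(\zeta)|e^{-\sigma_k}+2e\tau
\le(1+\eps_0\mu_k)e^{-\sigma_k}+2e\eps_0\le(1+3e)\eps_0\le10\eps_0.
\]
For $i<k$ we have $|F_i(\zeta)|\le\eps_0\mu_i$, and so
\[
\res_i(z)\le|F_i(\zeta)|e^{-\sigma_i}+|\bar f_i(z^\circ)|e^{-\phi_i(z)}+2e\tau
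\le\res_i(z^\circ)+3e\eps_0.\qedhere
\]
\end{proof}

\subsection{Algorithmic Guarantee}

Lemma~\ref{lem:add} can increase the bit length of the point polynomially, which we
cannot afford $n$ times in a row. We shorten the point after each phase
(Appendix~\ref{app:short}).

\begin{lemma}[Shortening]\label{lem:short}
Given a Gaussian rational point $z$, we can compute a Gaussian rational point $z'$
with $\res_i(z')\le\res_i(z)+5\eps_0$ for all $i$. The bit length of $z'$ is bounded
by a polynomial in the input length and $B$ that does not depend on $z$. The time is
polynomial in the input length, $B$ and the bit length of $z$.
\end{lemma}

\begin{tcolorbox}
\begin{center}\textbf{Approximate Zero of a Sparse System}\end{center}
\textbf{Input:} polynomials $f_1,\dots,f_n$, a $\kappa$-chain $P_1,\dots,P_n$, and
an accuracy $\eps$\\
\textbf{Output:} a point $z\in\C^n$
\begin{enumerate}
\item Set $z\gets0$.
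\item For $k=1,\dots,n$:
\begin{enumerate}
\item Form the exponential sums $F_1,\dots,F_k$ of Lemma~\ref{lem:add} at
$z^\circ=z$, and set $\zeta\gets0$.
\item While $\re\ell_j(\zeta)<H$ for all $j$, compute the $M$ Taylor steps of
Lemma~\ref{lem:step} and move to the one with the largest $\gamma$, rounding as in
Lemma~\ref{lem:round}.
\item Set $z\gets z(\zeta)$, and shorten $z$ by Lemma~\ref{lem:short}.
\end{enumerate}
\item Return $z$.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:add} and~\ref{lem:short} and induction, after phase $k$ we have
$\res_i(z)\le15k\eps_0$ for all $i\le k$. After phase $n$, all residuals are at most
$15n\eps_0\le\eps$. Every phase starts from a point whose bit length is bounded by
one fixed polynomial in the input length and $B=O(\log(n/\eps))$. So every phase
takes time polynomial in the input length, $\kappa$ and $\log(1/\eps)$.
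\end{proof}

\section{Applications to B\'ezout's Theorem}\label{sec:apps}

\subsection{Homogeneous and Multihomogeneous Systems}

Split the variables into blocks $x^{(b)}\in\C^{n_b+1}$ for $1\le b\le q$, where
$\sum_bn_b=n$. Let $f_i$ be homogeneous of degree $d_{ib}\ge0$ in block $b$, given
and scaled as in \eqref{eq:system}. The \emph{B\'ezout number} of the system is the
coefficient of $\prod_bt_b^{n_b}$ in $\prod_i\sum_bd_{ib}t_b$.

\begin{corollary}[Multihomogeneous systems]\label{cor:multi}
Suppose that the B\'ezout number is positive, and that $d_{ib}\le\kappa d_{kb}$ for
all $b$ and all $i<k$. In deterministic time polynomial in the input length,
$\kappa$ and $\log(1/\eps)$, we can compute a Gaussian rational point $x$ with
$\|x^{(b)}\|_\infty=1$ for all $b$ and $|f_i(x)|\le\eps$ for all $i$.
\end{corollary}

\begin{proof}
Set the first variable of each block to $1$. Let $\Delta_b$ be the standard simplex
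in the remaining coordinates of block $b$, and take $P_i=\sum_bd_{ib}\Delta_b$. Then
\[
\kappa P_k=P_i+\sum_b(\kappa d_{kb}-d_{ib})\Delta_b\qquad(i<k),
\]
so the $P_i$ form a $\kappa$-chain. Their normalized mixed volume is the B\'ezout
number. Apply Theorem~\ref{thm:main} with accuracy $\eps/2$, and divide each block of
the resulting point by a coordinate of largest modulus. At this rescaled point,
$|f_i|$ equals $\res_i(z)$.

Let $D$ be the largest total degree. On the unit polydisc, each $f_i$ is
$D$-Lipschitz for $\|\cdot\|_\infty$. Keep one coordinate equal to $1$ in each block,
and replace the others by Gaussian rationals in the unit disc within distance
$\eps/(2D)$.
\end{proof}

With one block, sorting the equations by degree gives $\kappa=1$, and the B\'ezout
number is the product of the degrees. This proves Corollary~\ref{cor:bezout}. If every
$d_{ib}$ is positive, we can take $\kappa=\max d_{ib}$, for any number of blocks.

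\subsection{Approximating a True Zero}

For a homogeneous system $f:\C^{n+1}\to\C^n$, let
\[
\sigma(f)=\min_{\|x\|_\infty=1}\max\big\{\|f(x)\|_2,\ s_n(f'(x))\big\},
\]
where $s_n$ is the $n$-th singular value. This number is positive exactly when all
projective zeros are simple, and its reciprocal is a condition number.

\begin{corollary}[Forward error]\label{cor:forward}
In the setting of Corollary~\ref{cor:bezout}, suppose that we are given a rational
$\sigma_0$ with $0<\sigma_0\le\min\{1,\sigma(f)\}$. We can compute a point $x$ with
$\|x\|_\infty=1$ that is within Euclidean distance $\eps$ of a nonzero solution of
$f=0$. The algorithm is deterministic, and its time is polynomial in the input
length, $\log(1/\eps)$ and the bit length of $\sigma_0$.
\end{corollary}

\begin{proof}
Let $D$ be the largest degree, and let $R=\min\{\eps,\sigma_0/(6nD^2)\}$. Apply
Corollary~\ref{cor:bezout} with accuracy $R\sigma_0/(2n)$. Then
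$\|f(x)\|_2\le R\sigma_0/2<\sigma(f)$, so $s_n(f'(x))\ge\sigma_0$.

For $\|y-x\|_2\le R\le1/D$ we have $\|y\|_\infty\le1+1/D$. Bounding second
derivatives term by term gives $\|f'(y)-f'(x)\|\le3\sqrt n\,D^2R\le\sigma_0/2$. Let
$G$ be the pseudoinverse of $f'(x)$, and consider the ball of radius $R$ about $x$ in
the affine space $x+\mathrm{range}(G)$. On this ball the map $y\mapsto y-Gf(y)$ is
$\frac12$-Lipschitz, and it moves $x$ by at most $R/2$. It therefore has a fixed
point $y$ in the ball. Since $G$ is injective, $f(y)=0$, and since $R<1$, $y\ne0$.
\end{proof}

\appendix
\section{Algorithm Details}\label{app:details}

\subsection{Finite Precision}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a quantity \emph{moderate} if it is at most $2^{\poly(L)}$. We work on the
convex set $\mathcal D=\{\zeta:h_j(\zeta)\ge1\text{ for all }j\}$, where
$|m_j|\le e^{2H}$.

\emph{Evaluating derivatives.}
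For a Gaussian rational $\zeta\in\mathcal D$ and an integer $N'$, we can compute each
$m_j(\zeta)$ to absolute error $2^{-N'}$ in polynomial time. If
$\re\ell_j(\zeta)<-N'$, we use $0$. Otherwise we reduce the imaginary part modulo
$2\pi$ and sum the exponential series. Let $\hat m$ be the resulting vector.

By Proposition~\ref{prop:growth}, each polynomial $\cL^r\Phi$ with $r\le K$ has
moderate gradient on the polydisc $|m_j|\le3^{2H}$. So it suffices to evaluate these
polynomials at $\hat m$. To do so, solve
\[
\dot m_j=m_j\det\Big(\alpha_j,\ \sum_{l\in I_1}c_lm_l\alpha_l,\ \dots,\
\sum_{l\in I_k}c_lm_l\alpha_l\Big),\qquad m(0)=\hat m,
\]
in power series modulo $t^{K+1}$, one coefficient at a time. The determinants are
computed without divisions~\cite{Berk84}. The value of $\cL^r\Phi$ at $\hat m$ is
$(r-1)!$ times the coefficient of $t^{r-1}$ in $(\cL\Phi)(m(t))$. The coefficient of
$t^r$ in $m_j(t)$ is $1/r!$ times a polynomial in the rational data and $\hat m$ with
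degree $O(kr)$ and integer coefficients of moderate total size. Exact rational
arithmetic therefore uses numbers of polynomial length. In summary, we can compute
every $\cL^r\Phi(\zeta)$ with $r\le K$ to error $2^{-N'}$ in time polynomial in $L$,
$N'$ and the bit length of $\zeta$.

\emph{Continuity.}
On $\mathcal D$, the functions $F_i$ and the ratios $|\cL^r\ell_j|/(\theta h_j)$ are
Lipschitz with moderate constants. This follows from the gradient bound above, from
$\|\alpha_j\|_2\le S$, and from $h_j\ge1$. Put $\rho=\gamma_0/(100K)$. Since
$|a^{1/r}-b^{1/r}|\le|a-b|^{1/r}$ for $a,b\ge0$, changing all the ratios by at most
$\rho^K$ changes $\gamma$ by at most $\rho$. The number $\rho^{-K}$ is moderate, so we
can compute $\gamma$ to within $\rho$ in polynomial time. For a suitable
$N=\poly(L)$, moving each coordinate by at most $2^{1-N}$ changes each $h_j$ by at
most $1/2$. Within $\mathcal D$, such a move also changes $\gamma$ by at most $\rho$
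and each $F_i$ by at most $S\,3^{2H}2^{-K}$.

\emph{The step.}
Compute an estimate $\hat\gamma$ of $\gamma(\zeta)$ to within $\rho$, and set
$s=2.5/\hat\gamma$. Then $s\in[2/\gamma(\zeta),3/\gamma(\zeta)]$. Both $s$ and the
nonconstant coefficients of $Z$ are moderate. Hence every $\|y_b-\zeta\|$ is
moderate, and we can compute grid points $y_b'$ that are within $2^{1-N}$ of $y_b$ in
each coordinate. By Lemma~\ref{lem:step}(a), $h_j(y_b)\ge1.98$, so
$y_b'\in\mathcal D$, and each $F_i(y_b')$ satisfies the required bound. Let $\zeta'$
be the $y_b'$ with the largest estimate of $\gamma$. By Lemma~\ref{lem:step}(b),
\[
\gamma(\zeta')\ge\max_b\gamma(y_b)-3\rho\ge\Big(1+\frac1{4K}\Big)\gamma(\zeta).
\qedhere
\]
\end{proof}

\subsection{Shortening the Current Point}\label{app:short}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $D\ge1$ bound the absolute values of the coordinates of all listed points and of
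all points of the $P_i$. Write $\xi=\re z$. In each listed set $X$, choose a point
$p_X$ maximizing $\ip{\cdot,\xi}$. Let $p_i$ be the sum of the $p_X$ over the summands
of $P_i$, so that $p_i$ maximizes $\ip{\cdot,\xi}$ on $P_i$. Consider the following
linear constraints on $\xi'\in\R^n$:
\begin{align*}
\ip{p-p_X,\xi'}&\le0&&\text{for each listed set $X$ and each }p\in X,\\
\ip{a-p_i,\xi'}&=\ip{a-p_i,\xi}&&\text{for each }a\in A_i\text{ with }\ip{a-p_i,\xi}\ge-B,\\
\ip{a-p_i,\xi'}&\le-B&&\text{for every other }a\in A_i.
\end{align*}
They are satisfied by $\xi$. The coefficients are integers of modulus at most $2D$,
and the right-hand sides have modulus at most $B$. Applying Cramer's rule to a
minimal face gives a solution with $\|\xi'\|_\infty\le n!\,(2D)^nB$. We add this
bound to the constraints and find a rational solution by linear
programming~\cite{Sch86}.

Replace the real part of $z$ by $\xi'$. Each $p_i$ is still a maximizer on $P_i$. In
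the sum $\sum_ac_{ia}e^{\ip{a-p_i,z}}$, every exponential either is unchanged or has
modulus at most $e^{-B}\le\eps_0$ both before and after. So each residual increases by
at most $2\eps_0$.

Finally, reduce the imaginary part of $z$ modulo $2\pi$, which leaves the residuals
unchanged. Round the result to a dyadic grid so that each coordinate moves by at most
$\eps_0/(nD)$. Every $\ip{p,z}$ with $p\in P_i$ then changes by at most $\eps_0$. Since
$\res_i\le1$, the new residual is at most
$e^{\eps_0}(\res_i+e^{\eps_0}-1)\le\res_i+3\eps_0$. The rounded point has bit length
polynomial in $n$, $\log D$ and $B$.
\end{proof}

\end{document}
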